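\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Definitions and Notation}

\begin{document}

\title{Sharp bounded-excess flows of trace 5 in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
An $(r,\alpha)$-flow in a graph is an orientation with edge values in $[1,r-1]$, such that inflow and outflow differ by at most $\alpha$ at each vertex. Tarsi proved that every cubic graph admits a $(\frac72,\frac12)$-flow. That point lies on the line $r=5-3\alpha$, along which flows get stronger as $\alpha$ decreases, down to the nowhere-zero $5$-flow. Our main result is that for $k\in\{2,3,5\}$, a cubic graph admits a $(5-\frac3k,\frac1k)$-flow whenever each side of each of its bridges has at least $2k-1$ vertices. It is best possible for each of these values of $k$, and the same statement is false for $k=4$. The case $k=2$ is Tarsi's theorem. The case $k=3$ shows that {\bf every simple cubic graph admits a $(4,\frac13)$-flow}. This is optimal, and it replaces Tarsi's conjectured $(\frac{17}4,\frac14)$, which fails. The case $k=5$ shows that {\bf every bridgeless cubic graph admits a $(\frac{22}5,\frac15)$-flow}, which answers a question of Tarsi. We also show that, for every $k\geq2$, a $2$-factor with no odd cycle shorter than $k$ yields a $(5-\frac3k,\frac1k)$-flow.
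\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Graphs are finite and loopless, and parallel edges are allowed. A cycle of length two is a {\bf digon}. The following notion is due to Tarsi \cite{tarsi}.

\begin{definition}
Let $r\geq2$ and $\alpha\geq0$. An {\bf $(r,\alpha)$-flow} in a graph is an orientation, together with a value in $[1,r-1]$ for each edge, such that the {\bf excess} (inflow minus outflow) of each vertex lies in $[-\alpha,\alpha]$.
\end{definition}

\begin{notation}
\leavevmode
\begin{itemize}
\item For a vertex set $A$, $d(A)$ is the number of edges with exactly one end in $A$. In an orientation, $d^+(A)$ of them leave $A$ and $d^-(A)$ enter it.
\item The {\bf sides} of a bridge are the two components created by its deletion. In a cubic graph a side has an odd number of vertices, at least three.
\item $bed(G)$ is the set of points $(r,\alpha)$ for which $G$ admits an $(r,\alpha)$-flow.
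\item For $\alpha<1$, the {\bf trace} of $(r,\alpha)$ is $\frac{r-2\alpha}{1-\alpha}$. It equals $5$ exactly when $r=5-3\alpha$.
\item For an integer $k\geq2$ we write $p_k=(5-\frac3k,\frac1k)$. The upper right domain of this point, in the sense of \cite{tarsi}, is
\[urd(p_k)=\{(r,\alpha): r\geq2,\ \alpha\geq\tfrac1k,\ r+3\alpha\geq5\}.\]
\end{itemize}
\end{notation}

Summing the excess of an $(r,\alpha)$-flow over a vertex set $A$ gives
\[\tag{*} d^-(A)\leq(r-1)d^+(A)+\alpha|A|,\]
and the same holds with $d^+$ and $d^-$ exchanged. We quote two facts, which are needed only to describe in what sense our results are optimal.

\begin{theorem}[Tarsi \cite{tarsi}]\label{known}
If $G$ is cubic and $p_k\in bed(G)$, then $urd(p_k)\subseteq bed(G)$. The Petersen graph admits no $(r,\alpha)$-flow with $r+3\alpha<5$.
\end{theorem}

The only outside tool in our constructions is a well-known consequence of Edmonds' description of the perfect matching polytope (compare \cite{kkn}).

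\begin{lemma}\label{edm}
Every edge of a bridgeless cubic graph lies in a perfect matching whose complementary $2$-factor contains no triangle.
\end{lemma}

\begin{proof}
By \cite{edmonds}, a nonnegative edge weighting is a convex combination of perfect matchings if it sums to $1$ at each vertex, and to at least $1$ on the cut around each odd vertex set. An odd set $A$ has odd $d(A)$, so $d(A)\geq3$. The constant weighting $\frac13$ is therefore such a combination, and every edge lies in one of its matchings. If $A$ is the vertex set of a triangle, then $d(A)=3$. Each matching of the combination uses at least one edge of this cut, and the average is one. So each uses exactly one, and its complement does not contain the triangle.
\end{proof}

\subsection{The line of trace 5}

The main theorem of \cite{tarsi} states that every cubic graph admits a $p_2$-flow. Its proof extends the work of Esperet, Mazzuoccolo and Tarsi on $5$-weak bisections \cite{emt}. The points $p_2,p_3,\dots$ represent increasingly strong flows, and converge to $(5,0)$, the subject of Tutte's $5$-flow Conjecture \cite{tutte}.

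The graph which shows that $p_2$ is best possible has both bridges and parallel edges. Accordingly, Tarsi conjectured that simple cubic graphs admit $p_4$-flows. He also asked whether any point of trace $5$ with $\alpha<\frac12$ serves all bridgeless cubic graphs (Question 10 of \cite{tarsi}; we refer throughout to the arXiv version). We settle both problems. Our results are as follows.

\begin{center}
\begin{tabular}{l|c|c}
Cubic graphs & Flow & Optimal\\ \hline
simple & $(4,1/3)$ & yes\\
with a perfect matching & $(4,1/3)$ & yes\\
all bridge sides have at least $5$ vertices & $(4,1/3)$ & yes\\
all bridge sides have at least $9$ vertices & $(22/5,1/5)$ & yes\\
bridgeless & $(22/5,1/5)$ & not expected
\end{tabular}
\end{center}

The closest recent result that we know of is due to Jafari \cite{jafari}. His Theorem 20 implies that a $3$-edge-connected graph has an $(r,0)$-flow with $r<6$. Bounded-excess flows are not its subject, but for $3$-edge-connected cubic graphs it can be made to yield $\alpha=\frac13$ on the line of trace $5$ (see Section \ref{far}). For these graphs we obtain $\alpha=\frac15$.

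\section{Flows around a cycle}
\subsection{Terminology}

Fix an integer $k\geq2$, and multiply all values by $k$. A $p_k$-flow then becomes a {\bf scaled flow}: its values lie in $[k,4k-3]$, and every excess lies in $[-1,1]$.

\begin{notation}
\leavevmode
\begin{itemize}
\item An edge is {\bf light} if its value is $k$, and {\bf heavy} if its value is $2k-1$.
\item Let $C=v_1\dots v_n$ be a cycle in a cubic graph. The {\bf spoke} of $v_i$ is the edge at $v_i$ which is not in $C$. A {\bf chord} of $C$ is the spoke of both of its ends.
\item Suppose that the spokes have directions and values. The {\bf signature} of $C$ is the cyclic sequence $(a_1,\dots,a_n)$, where $a_i$ is the value of the spoke of $v_i$, with sign $+$ if it enters $v_i$ and $-$ if it leaves. We also call this the sign of $v_i$.
\item A cyclic sequence $(a_1,\dots,a_n)$ is {\bf feasible} if there are {\bf steps} $s_i$ with $|s_i-a_i|\leq1$ and $\sum s_i=0$, such that the {\bf levels} $y_i=y_0+s_1+\dots+s_i$ lie in an interval of length $3k-3$.
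\end{itemize}
\end{notation}

Feasibility is preserved by rotation, reversal and negation. If the signature of $C$ is feasible, choose $y_0$ so that all levels lie in $[k,4k-3]$, and send $y_i$ from $v_i$ to $v_{i+1}$. The excess of $v_i$ is then $a_i-s_i\in[-1,1]$. So, given a family of disjoint cycles, it is enough to assign the edges outside the cycles in a way that makes all signatures feasible, and keeps the excess of the remaining vertices in $[-1,1]$.

Two short sequences will be used repeatedly:
\begin{itemize}
\item[(F1)] $(k,k,-(2k-1))$ is feasible, with steps $k-1,\,k-1,\,2-2k$.
\item[(F2)] $(a,-b)$ is feasible if $k\leq b\leq a\leq2k-1$ and $a-b\leq2$, with steps $a-1,\,1-a$.
\end{itemize}

\subsection{Pairs and singles}

\begin{lemma}\label{seq}
Let a cyclic sequence with terms $\pm k$ be divided into {\bf singles} (one term) and {\bf pairs} (two consecutive terms of opposite signs). Suppose that whenever a single and the next single have the same sign, at least $\frac{k-1}2$ pairs lie between them. A lone single counts as its own successor. Then the sequence is feasible. It remains feasible if a single $+k$ and an adjacent term $+k$ are merged into one term $2k-1$.
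\end{lemma}

\begin{proof}
Put $h=\frac{k-1}2$. We first choose the levels between the parts of the division, all in $[-h,h]$. If there is no single, they are all $0$. Otherwise a positive single goes from $-h$ to $h$, and a negative single goes from $h$ to $-h$. Between consecutive singles of opposite signs we keep the level constant. Between consecutive singles of equal signs it must change by $2h$. We spread that change evenly over the pairs, of which there are at least $h$.

Each pair now goes from a level $y$ to a level $y'$ with $|y-y'|\leq2$. Take its middle level to be $\max(y,y')+k-1$ if the pair is $(k,-k)$, and $\min(y,y')-(k-1)$ if it is $(-k,k)$. Both steps have the right sign, and absolute value in $[k-1,k+1]$. All levels lie in $[-3h,3h]$, an interval of length $3k-3$.

For the last assertion, add the steps of the two merged terms. The step of the single is $k-1$, so the sum lies in $[2k-2,2k]$.
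\end{proof}

A {\bf pairing} of a cycle is a maximum matching of it. Its edges are the {\bf pairs} of the cycle. An odd cycle has one unmatched vertex, its {\bf single}, which determines the pairing.

\begin{lemma}\label{heavy}
Let $C$ be a cycle with a pairing, in which the two vertices of each pair have opposite signs. Suppose that one paired vertex $u$ has a heavy entering spoke, and that all other spokes are light. The signature of $C$ is feasible in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ is even and has at least $\frac{k-1}2$ pairs.
\item[(b)] $C$ is odd and its single is negative.
\item[(c)] $C$ is odd, and deleting from $C$ the single and the unmatched edge at $u$ leaves two paths, each with at least $\frac{k-1}2$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the term $2k-1$ by two terms $+k$. Pair one of them with the partner of $u$, and regard the other as an additional single. Now apply Lemma \ref{seq}.
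\end{proof}

\subsection{Graphs with a 2-factor}

\begin{theorem}\label{factor}
Let $k\geq2$ be an integer. If a cubic graph has a $2$-factor with no odd cycle shorter than $k$, then it admits a $(5-\frac3k,\frac1k)$-flow.
\end{theorem}

\begin{proof}
Choose a pairing of each cycle of the $2$-factor. The pairs and the spokes together form disjoint paths and cycles. Traverse each of these, direct its spokes along the traversal, and make them light. The two vertices of each pair get opposite signs. An even cycle of the $2$-factor has no single, and an odd one has one single and at least $\frac{k-1}2$ pairs. By Lemma \ref{seq} all signatures are feasible.
\end{proof}

These alternating paths and cycles, and the freedom to reverse each of them, are the basis of the flow partitions of Steffen \cite{steffen} and of Mazzuoccolo and Steffen \cite{ms}. What is added here is Lemma \ref{seq}, which spreads the defect of an odd cycle along that cycle without raising the trace above $5$. With Lemma \ref{edm} we obtain:

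\begin{corollary}\label{pm}
Every cubic graph with a perfect matching admits a $(4,\frac13)$-flow. Every bridgeless cubic graph admits a $p_k$-flow for $2\leq k\leq5$, and in particular a $(\frac{22}5,\frac15)$-flow.
\end{corollary}

Our main result requires no $2$-factor.

\section{Only small bridge sides prevent a $(\frac{22}5,\frac15)$-flow}

\begin{theorem}\label{main}
Let $k\in\{2,3,5\}$, and let $G$ be a cubic graph in which each side of each bridge has at least $2k-1$ vertices. Then $G$ admits a $(5-\frac3k,\frac1k)$-flow.
\end{theorem}

For $k=2$ the hypothesis always holds. For $k=3$ it holds in every simple cubic graph, because a side with three vertices contains parallel edges.

Fix $k$ and $G$ as in the theorem. By a {\bf block} we mean a component of the graph obtained from $G$ by deleting all bridges. A {\bf block flow} of a block $H$ gives each edge incident with a vertex of $H$ a direction and a value in $[k,4k-3]$, such that the vertices of $H$ have excess in $[-1,1]$, and each bridge at $H$ is light or heavy. The theorem will follow from:

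\begin{lemma}\label{block}
Let $e$ be a bridge incident with a block $H$. Then $H$ has a block flow in which $e$ is light, and a block flow in which $e$ is heavy.
\end{lemma}

\begin{proof}
Let $w$ be the end of $e$ in $H$. We first treat the blocks with at most three vertices.
\begin{itemize}
\item If $H$ is one vertex or a triangle, let any two of its bridges enter light and the third leave heavy. For the triangle use (F1).
\item If $H$ is a digon, use (F2) with $a=b\in\{k,2k-1\}$.
\item Otherwise $H$ is a triangle with one edge doubled. It is a side of $e$, so $k=2$. Make the chord light. The signatures $(2,2,-2)$ and $(3,2,-2)$ are both feasible, with steps $2,1,-3$.
\end{itemize}

From now on $H$ has at least four vertices. A {\bf port} is a vertex of degree $2$ in $H$, that is, an end of a bridge. Since $H$ is $2$-edge-connected and has at least four vertices, a digon of $H$ contains no port, and a triangle of $H$ has no chord and contains at most one port.

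\begin{notation}
\leavevmode
\begin{itemize}
\item A {\bf frame} is a union $F$ of disjoint cycles of $H$, which covers all vertices other than ports, and in which every triangle contains a port.
\item A port is {\bf weak} if it is not covered by $F$, or lies on a triangle of $F$.
\item A frame is {\bf optimal} if it has the fewest weak ports among all frames. It is {\bf $w$-optimal} if $w$ is not weak and, subject to that, it has the fewest weak ports.
\end{itemize}
\end{notation}

\begin{claim}\label{exist}
There is a frame in which $w$ is not weak. In an optimal or $w$-optimal frame, no uncovered port lies on a triangle of $H$.
\end{claim}

\begin{proof}
If $H$ is a cycle, take $F=H$. Otherwise suppress the ports to get a bridgeless cubic graph $H'$, and let $e_w$ be the edge of $H'$ which contains $w$. Choose another edge $g$ adjacent to $e_w$. If $w$ lies on a triangle $wab$ of $H$, choose $g=ab$. By Lemma \ref{edm}, $H'$ has a $2$-factor with no triangle which avoids $g$, and hence contains $e_w$. The corresponding cycles of $H$ form a frame in which $w$ is not weak.

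Now let $u$ be an uncovered port on a triangle $uab$ of $H$. The vertex $a$ is covered, so $ab\in F$. The cycle through $ab$ is not a digon, as the triangle has no chord. Replacing $ab$ by the path $aub$ makes $u$ cease to be weak, and creates no weak port.
\end{proof}

Let $F$ be an optimal or $w$-optimal frame. Choose a pairing of each of its cycles. The single of a triangle is always taken to be its port.

\begin{notation}
\leavevmode
\begin{itemize}
\item Take the pairs, together with all edges outside $F$ which are incident with $H$, except for the bridges at weak ports. They form a graph of maximum degree at most $2$, whose components are the {\bf strands}. A strand is {\bf open} if it is a path and {\bf closed} if it is a cycle. The single of a cycle of length at least $5$ is an end of an open strand.
\item A strand {\bf passes} a weak port $u$ if it contains $u$, or contains the pair of the triangle of $F$ through $u$.
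\item To {\bf direct} a strand, or a subpath of one, is to direct its edges outside $F$ according to the following rules. At a pair which is not on a triangle of $F$, one spoke enters and the other leaves. At the pair of a triangle of $F$, and at an uncovered port, the two edges both enter or both leave.
\item A single is {\bf unsafe} if its two neighbors on its cycle are joined by a chord which lies on a closed strand. Otherwise it is {\bf safe}.
\end{itemize}
\end{notation}

A path can be directed in exactly two ways, opposite to each other. So can a closed strand which passes no weak port.

Suppose that all strands are directed. Make their edges outside $F$ light. Make the bridge at each weak port heavy, leaving if the two corresponding light edges enter, and entering if they leave. We call this a {\bf standard assignment}. An uncovered port has excess $\pm1$, and the triangles of $F$ are feasible by (F1). The other cycles of $F$ are feasible by Lemma \ref{seq}, since the odd ones have at least $2\geq\frac{k-1}2$ pairs. So a standard assignment extends to a block flow. The next two claims show that one exists.

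\begin{claim}\label{safe}
Let $bc$ be an edge of an odd cycle of $F$ of length at least $5$. One of $b,c$ is safe when chosen as the single, whatever the pairings of the other cycles are.
\end{claim}

\begin{proof}
Let $a,b,c,d$ be consecutive on the cycle. If $ac$ is not a chord, choose $b$. Otherwise choose $c$, which makes $ab$ a pair. If $bd$ is a chord, then it lies on the strand $c,a,b,d,\dots$, which is open.
\end{proof}

\begin{claim}\label{switch}
Suppose that all singles, except possibly $w$, are safe. Let $Z$ be a closed strand. Then the symmetric difference $F'=F\triangle Z$ is a frame. Every weak port of $F'$ is a weak port of $F$ not passed by $Z$, with the possible exception of $w$ when it is an unsafe single.
\end{claim}

\begin{proof}
A covered vertex of $Z$ exchanges its pair for its spoke, and an uncovered vertex of $Z$ gains two edges. So $F'$ is a union of disjoint cycles which covers $V(F)\cup V(Z)$. A triangle of $F$ whose pair is in $Z$ is not a triangle of $F'$.

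Let $abc$ be a triangle of $F'$ which is not a triangle of $F$. By Claim \ref{exist} its vertices are covered by $F$. Each has just one edge outside $F$, so exactly one edge of the triangle, say $ac$, is outside $F$. This edge is in $Z$, and hence so are the pairs at $a$ and at $c$. The edges $ab$ and $bc$ lie in $F\setminus Z$, so they are not pairs. Thus $b$ is an unsafe single, and $b=w$. The only possible new triangle therefore contains the port $w$ and no other port. Both assertions follow.
\end{proof}

By Claim \ref{safe} we can make all singles safe. Then no closed strand passes a weak port, by Claim \ref{switch} and the choice of $F$, and so a standard assignment exists. If $F$ is $w$-optimal, it makes $e$ light. This proves the first half of the lemma.

If $w$ is weak in some optimal frame, a standard assignment for that frame makes $e$ heavy. We may therefore assume:
\[\tag{**}\mbox{$w$ is not weak in any optimal frame.}\]
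Choose an optimal frame $F$ in which the cycle $C=wv_1\dots v_n$ through $w$ is as long as possible. Then $n\geq3$. Choose safe singles on all other odd cycles, and put $q=\lceil\frac{k-1}2\rceil\leq2$.

\medskip\noindent{\bf Case 1: $C$ is even.}
Take a standard assignment in which $e$ enters $w$, and make $e$ heavy. Lemma \ref{heavy}(a) applies.

\medskip\noindent{\bf Case 2: $C$ is odd and $n\geq4q$.}
Choose a safe single among $v_{2q}$ and $v_{2q+1}$, and proceed as in Case 1. If the single is $v_{2q}$, the two paths in Lemma \ref{heavy}(c) are $wv_1\dots v_{2q-1}$ and $v_{2q+1}\dots v_n$. If it is $v_{2q+1}$, they are $v_1\dots v_{2q}$ and $v_{2q+2}\dots v_nw$. Either way they have $q$ and $\frac n2-q\geq q$ pairs, so the lemma applies.

\medskip
For $k\in\{2,3\}$ we have $q=1$, and the proof is complete. It remains to treat $k=5$ with $n\in\{4,6\}$. Now light means $5$, heavy means $9$, and the levels must fit in an interval of length $12$.

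Take $w$ as the single of $C$, so that its pairs are $v_1v_2,\dots,v_{n-1}v_n$. No closed strand passes a weak port. Indeed, otherwise Claim \ref{switch} would give a frame with fewer weak ports, or an optimal frame in which $w$ is weak, contrary to (**).

Delete the pairs of $C$ from the strands which contain them. These strands fall into paths, and each $v_i$ is an end of exactly one such path. A path with both ends among $v_1,\dots,v_n$ is a {\bf link}. A vertex $v_i$ which is not an end of a link is {\bf free}.

We may direct all these paths, and all other strands, independently. With values as in a standard assignment, all requirements outside $C$ are then met. Let $e$ enter $w$ with value $9$, and give $w$ the step $8$. Our task is to choose the rest so that the signature of $C$ is feasible.

\medskip\noindent{\bf Case 3: some $v_i$ is free.}
Divide $v_1,\dots,v_n$ into couples: the two ends of each link form a couple, and the free vertices, whose number is even, are coupled arbitrarily. The couple of a link is either {\bf like}, with available signs $++$ and $--$, or {\bf unlike}, with available signs $+-$ and $-+$. A couple of free vertices can be treated as either kind. So we can arrange that the number of like couples is odd.

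If there is one like couple, give it the signs $--$. For $n=4$ this leaves exactly one positive $v_i$. For $n=6$ there are exactly two, and the unlike couples offer four choices for their set of indices. Choose one other than $\{1,2\}$, $\{1,6\}$ and $\{5,6\}$. If there are three like couples, make the couple of $v_3$ positive and the others negative, which avoids the same three sets.

Give each $v_i$ the step $\pm4$, according to its sign. The steps sum to $0$. For $n=4$ the positive steps total $12$, so the levels span at most $12$. For $n=6$ they total $16$, but they are not all consecutive around $C$. The span of the levels is then a multiple of $4$ smaller than $16$, as required.

\medskip\noindent{\bf Case 4: no $v_i$ is free.}
All strands through pairs of $C$ are now closed, so no link passes a weak port. A directed link thus starts at a negative vertex of $C$ and ends at a positive one.

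A directed link which is not a chord can be {\bf raised}: its first edge is given the value $7$ or $9$, its last edge keeps the value $5$, and all cycles other than $C$ stay feasible. This is done as follows.
\begin{itemize}
\item Suppose that all pairs of the link lie on digons. If there is one digon, give the two spokes the values $7,5$. If there are more, give the spokes the values $9,7,5,\dots,5$, in order. The digons are feasible by (F2).
\item Otherwise, let $C'$ be the cycle which contains the first pair of the link that is not on a digon. It has length at least $4$. Give the value $9$ to the spokes of the link up to its arrival at that pair. The digons on the way are feasible by (F2). If $C'$ is even, use Lemma \ref{heavy}(a). If $C'$ is odd, the strand of its single is open, and so does not meet $C$. Direct that strand to make the single negative, and use Lemma \ref{heavy}(b).
\end{itemize}
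We shall raise either one link, or two links which run through one digon each, so these changes never conflict. If all links meet only digons outside $C$, then $H$ has no vertices besides those of $C$ and these digons, and $w$ is its only port. In that situation $H$ is a side of $e$, and so has at least $9$ vertices.

Give every positive $v_i$ the step $4$. A negative $v_i$ may take the step $-6$ if its link is not raised, $-8$ if it is raised, and $-10$ if it is raised to $9$.

{\it Suppose that $n=4$.} The links can be directed so that the signs of $v_1,\dots,v_4$ are $+-+-$ or $-++-$. If some link can be raised to $9$, do so. Otherwise each link has at most one digon. Since $|V(H)|\geq9$, each has exactly one, and we raise both. In either case the negative steps can be taken to be $-s$ and $-(16-s)$, with $s\in\{6,8,10\}$. Starting just before $w$, the levels for the two sign patterns are
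\[0,\,8,\,12,\,12-s,\,16-s,\,0\qquad\mbox{and}\qquad0,\,8,\,8-s,\,12-s,\,16-s,\,0.\]
They lie in $[0,12]$ and in $[-2,10]$, respectively.

{\it Suppose that $n=6$.} Some link is not a chord, for otherwise $H$ would be a side with $7$ vertices. We raise one such link, so that one negative step is $-8$ and the other two are $-6$. The steps sum to $0$. Adding them up in order, from level $0$ just before $w$, gives:
\[
\begin{array}{c|c|c|c}
\mbox{row}&\mbox{signs of }v_1,\dots,v_6&\mbox{step $-8$ at}&\mbox{levels lie in}\\ \hline
1&{+}{-}{+}{-}{+}{-}&\mbox{any negative vertex}&[0,12]\\
2&{-}{+}{+}{-}{+}{-}&\mbox{any negative vertex}&[0,10]\\
3&{-}{+}{-}{+}{+}{-}&\mbox{any negative vertex}&[-2,8]\\
4&{-}{+}{+}{-}{-}{+}&v_1&[-4,8]\\
5&{+}{-}{+}{+}{-}{-}&v_2&[0,12]
\end{array}
\]
First direct the links along their closed strands, so that each pair of $C$ has opposite signs. After reversing all links if necessary, the signs are those of one of rows 1--4. In rows 1--3 we are done. If some strand contains exactly one pair of $C$, then reversing it takes us from row 4 to one of rows 1--3, again up to reversing all links.

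So assume that the signs are those of row 4, and that no link joins the two vertices of a pair. The links match $\{v_1,v_4,v_5\}$ with $\{v_2,v_3,v_6\}$. Written by the indices of their ends, they are
\[\{16,\,24,\,35\}\qquad\mbox{or}\qquad\{13,\,25,\,46\}.\]
Both configurations are invariant under the reflection $v_i\leftrightarrow v_{7-i}$. If the link at $v_1$ is not a chord, row 4 applies, and the link at $v_6$ is treated by reflection. So assume that the links at $v_1$ and at $v_6$ are chords.

In the first configuration we may assume, by reflection, that the link $24$ is not a chord. Direct the links from $v_6$ to $v_1$, from $v_2$ to $v_4$ and from $v_5$ to $v_3$. Then row 5 applies.

In the second configuration the link $25$ is not a chord, and $w$ is safe. Let $Z$ be the closed strand through the three pairs of $C$. By Claim \ref{switch}, $F\triangle Z$ is an optimal frame. Its cycle through $w$ contains the path $v_2v_3v_1wv_6v_4v_5$, as well as the spoke of $v_2$, which leads out of $V(C)$. This cycle is longer than $C$, contrary to the choice of $F$. Lemma \ref{block} is proved.
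\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $G$ is connected and, by Corollary \ref{pm}, that it has a bridge. The blocks and bridges form a tree. Take a block flow of one block, and proceed outward along the tree. On reaching a new block $H$, exactly one of its bridges has been assigned, and it is light or heavy. Lemma \ref{block} gives a block flow of $H$ with the same value on that bridge. Reversing all its edges, if necessary, makes the directions agree too. The union of these block flows is a scaled flow in $G$. \qed

\medskip
Theorem \ref{main} determines all the bounded-excess flows which are guaranteed by its hypothesis.

\begin{theorem}\label{tight}
Let $k\in\{2,3,5\}$. The intersection of $bed(G)$ over all cubic graphs whose bridge sides have at least $2k-1$ vertices is $urd(p_k)$. The intersection over all simple cubic graphs is $urd(4,\frac13)$, and so is the intersection over all cubic graphs with a perfect matching.
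\end{theorem}

\begin{proof}
Each intersection contains the stated domain, by Theorem \ref{main}, Corollary \ref{pm} and Theorem \ref{known}. The Petersen graph belongs to each class, and forces $r+3\alpha\geq5$. It remains to bound $\alpha$, which we do by the argument used in \cite{tarsi} for $k=2$.

Let $L$ have $m$ vertices, and be obtained from a connected bridgeless cubic graph by subdividing one edge. Form $G_L$ by joining a new vertex $x$ to the subdividing vertices of three copies of $L$. In any orientation, some two of the three bridges both enter $x$ or both leave it. Apply (*) to the set which consists of $x$ and the copy behind the third bridge. This gives
\[\tag{***}\alpha\geq\frac2{m+1}.\]
Starting from the triple edge, $K_4$ and the cube, we get $m=3,5,9$ and $\alpha\geq\frac12,\frac13,\frac15$. The graph obtained from $K_4$ is simple.

Finally, two sides of three vertices joined by a bridge form a cubic graph with a perfect matching. Applied to one side, (*) gives $\alpha\geq\frac13$.
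\end{proof}

The value $k=4$ cannot be added to Theorem \ref{main}. On the line of trace $5$, sides of seven vertices are no better than sides of five.

\begin{theorem}\label{prism}
There is a simple cubic graph, whose bridge sides have at least $7$ vertices, which admits no $(5-3\alpha,\alpha)$-flow with $\alpha<\frac13$.
\end{theorem}

\begin{proof}
Take the prism, which consists of two triangles joined by a matching, and form $L$ by subdividing a matching edge with a vertex $w$. Suppose that $G_L$ has such a flow. The function $\sigma(A)=d^-(A)-d^+(A)$ is additive over vertices. By (*), it equals $\pm1$ on each vertex and on each triangle.

Reversing all edges if necessary, assume that $\sigma(x)=1$. Consider the copy of $L$ whose bridge leaves $x$, so that $\sigma(V(L))=1$. If $\sigma(w)=-1$, then both edges from $w$ to $L-w$ enter $L-w$. Now (*) gives $2\leq6\alpha$, a contradiction.

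So $\sigma(w)=1$, and the two triangles can be named so that $\sigma(T_1)=1$ and $\sigma(T_2)=-1$. Let $y$ be the vertex of $T_2$ with $\sigma(y)=1$. It has exactly one neighbor in $T_1\cup\{w\}$. The set $A=T_1\cup\{x,w,y\}$ thus has six vertices and spans six edges, so $d(A)=6$. As $\sigma(A)=4$, we have $d^-(A)=5$ and $d^+(A)=1$. By (*), $5\leq(4-3\alpha)+6\alpha$, which again gives $\alpha\geq\frac13$.
\end{proof}

\section{Open problems and concluding remarks}
\subsection{Tarsi's conjectures and questions}

The conjecture of \cite{tarsi} that all simple cubic graphs admit $(\frac{17}4,\frac14)$-flows is false. The $16$-vertex graph $G_L$ obtained from $K_4$ is a counterexample, and Theorem \ref{tight} gives the correct statement. Corollary \ref{pm} answers Question 10 of that paper affirmatively.

Question 9 there asks whether the closed polygonal domain $bed(G)$ can have a finite vertex of trace larger than $5$. The graph of Theorem \ref{prism} has one. Give its bridges the values $1,1,\frac74$, the first two entering $x$ and the third leaving it. In each copy of $L$, choose signed real values which spread the excess equally over the seven vertices. Then add a large positive circulation on a strongly connected orientation of that copy. The result is an $(r,\frac14)$-flow for some $r$, and by (***) no smaller $\alpha$ is possible. The horizontal side of $bed(G_L)$ therefore begins at a point $(r_0,\frac14)$. By Theorem \ref{prism}, $r_0>\frac{17}4$, so the trace of this point exceeds $5$.

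We do not settle the other conjecture of \cite{tarsi}, on $(\frac{10}3,\frac13)$-flows in cubic graphs with a perfect matching, other than the Petersen graph. Corollary \ref{pm} attains its value of $\alpha$, with the least $r$ that is possible while the Petersen graph is included.

\subsection{How far down the line of trace 5?}\label{far}

We first explain the consequence of \cite{jafari} mentioned in the introduction. Take an $(r,0)$-flow with $r<6$ in a connected cubic graph, and put $\Delta(A)=|d^+(A)-d^-(A)|$. If $A$ is a nonempty proper vertex set, then (*) gives $3\Delta(A)\leq2d(A)-1$. If $A$ also induces a connected subgraph, then $d(A)\leq|A|+2$, and so $6\Delta(A)\leq3d(A)+|A|$. Summing over components extends this inequality to all $A$. It is the cut criterion of \cite{tarsi} for a $(4,\frac13)$-flow in the same orientation.

Since $bed(G)$ is closed, the $5$-flow Conjecture is equivalent to the existence of a $p_k$-flow, for every $k$, in every bridgeless cubic graph. We have proved this for $k\leq5$, and for larger $k$ only under the hypothesis of Theorem \ref{factor}. By Theorem \ref{tight}, an argument which goes further must distinguish bridgeless graphs from those with bridge sides of nine vertices. We end with three questions.
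\begin{enumerate}
\item Does every bridgeless cubic graph admit a $p_7$-flow? By Theorem \ref{factor}, every triangle-free $2$-factor of a counterexample would contain a $5$-cycle.
\item Let $a(m)$ be the least $\alpha$ such that all cubic graphs whose bridge sides have at least $m$ vertices admit a $(5-3\alpha,\alpha)$-flow. We have shown that $a(3)=\frac12$, $a(5)=a(7)=\frac13$ and $a(9)=\frac15$. Does $a(m)$ tend to $0$? That would imply the $5$-flow Conjecture.
\item Does every simple cubic graph with a perfect matching admit a $(\frac{17}4,\frac14)$-flow? No smaller $\alpha$ is possible, as is seen by replacing $x$ with a triangle in the $16$-vertex graph above.
\end{enumerate}

\end{document}
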